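\documentclass[aps,amsmath,amssymb,onecolumn,prl]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\mathrm{avg}_\omega\,}
\newcommand{\head}[2]{\medskip\underline{#1:} {\em #2.}}

\begin{document}

\title{Exact large-distance and large-dimension statistics of Burgers turbulence with Brownian initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the inviscid Burgers equation in $D$ dimensions with isotropic Brownian initial velocity, Le Doussal, Rosso and Wiese conjectured that a tree-level calculation gives the exact statistics along a line. We prove that it gives the exact large-distance limit in every $D$. We obtain the limiting generating function in closed form and show that its radius of finiteness is $1/4$. The first correction to the potential correlator obeys an exact sum rule involving the shock size. We also determine the shock-size law as $D\to\infty$. The characteristic size is asymptotic to $\sqrt{D/8\pi}$ times the conjectured one.
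\end{abstract}

\maketitle

The decaying Burgers equation is one of the few models of turbulence whose singular structures, the shocks, can sometimes be described exactly. In $D=1$ with Brownian initial velocity, the solution is a L\'evy process in space with an explicit jump law \cite{Sinai,Bertoin}. For $D=\infty$ there are replica calculations \cite{BMP,LMW}, and in finite $D$ saddle-point calculations of spherical averages \cite{Valageas}. Le Doussal, Rosso and Wiese (LRW) \cite{LRW} conjectured that the L\'evy structure survives in all $D$, with an exponent given by the tree diagrams of a field theory \cite{LW}. They supported this by simulations in $D=2$. In this Letter we prove the large-distance form of their formula, and we compute corrections that the tree diagrams miss.

The initial velocity is $\nabla V$, where $V$ is a centered Gaussian potential on $\mathbb R^D$. The increment $\nabla V(u+U)-\nabla V(u)$ has covariance matrix $B\,\Sigma(U)$, with
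\be
\Sigma(U)=|U|\,(1+\omega\omega^T),\qquad \omega=U/|U| .
\ee
By scaling we set $B=t=1$, so that lengths are in units of $Bt^2$. On linear functionals that annihilate affine functions, $V$ has covariance $|u-u'|^3/6$. We fix $V(0)=0$ and $\nabla V(0)=0$. The inviscid solution is $v(w)=w-u(w)=\nabla V(u(w))$, where $u(w)$ is the minimizer in
\be\label{hopf}
\hat V(w)=\min_u\Big[\tfrac12|u-w|^2+V(u)\Big].
\ee
The minimizer is unique for almost every $w$.

Let $O_w$ be an observable that depends only on the recentered potential $U\mapsto V(u(w)+U)-V(u(w))-U\cdot\nabla V(u(w))$. Velocity increments and shocks seen from $w$ are of this type. With $B_s$ the ball of radius $s$, we define the homogeneous average
\be\label{palm}
\overline O=\frac1{|B_s|}\,\E\int dw\;\one\{u(w)\in B_s\}\,O_w .
\ee
Adding an affine function to $V$ only translates $w$. The expectation in (\ref{palm}) is therefore a translation-invariant measure of the set $B_s$, and $\overline O$ does not depend on $s$. For a stationary potential, (\ref{palm}) is the ordinary expectation at $w=0$. For $V$, it is the infinite-volume limit of the periodic ensemble of LRW (Step 2).

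Write $\delta u(x)=u(xe_1)-u(0)$ and $\delta v(x)=xe_1-\delta u(x)$. The component $u_1$ is nondecreasing along the axis. At each of its jump points $x_\alpha$, let $S_\alpha$ be the jump of the vector $u$. The shock law weighted by longitudinal size, and the characteristic size, are
\be\label{Pi}
\int\varphi\,d\Pi=\overline{\sum_{0<x_\alpha<1}S_{\alpha,1}\,\varphi(S_\alpha)},\qquad S_m=\tfrac12\int S_1\,d\Pi .
\ee
We show below that $\Pi$ has mass one, so this is the $S_m$ of LRW. Their conjecture is that $\overline{e^{\lambda\cdot\delta u(x)}}=e^{xZ_{\rm tree}(\lambda)}$ for all $x>0$, with $S_m=1$ in every dimension.

We now state the results. Put $\lambda^+=(\max(\lambda_1,0),\lambda_\perp)$. We write $\avg$ for the uniform average over unit vectors, and
\be
m=\avg|\omega_1|^3=\frac{\Gamma(D/2)}{\sqrt\pi\,\Gamma((D+3)/2)} .
\ee

\head{Theorem 1}{Large distances} For every $D$ and $|\lambda^+|<1/4$, the limit
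$Z(\lambda)=\lim_{x\to\infty}x^{-1}\ln\overline{e^{\lambda\cdot\delta u(x)}}$
exists and is finite. For $|\lambda|<1/4$,
\be\label{Z}
Z(\lambda)=\frac12\max_{|\omega|=1}\Big[\omega_1-\sqrt{(2-\omega_1^2)(1-4\lambda\cdot\omega)}\,\Big].
\ee
On the axis, for all $\lambda_1<1/4$,
\be\label{Z1}
Z(\lambda_1e_1)=\tfrac12\big(1-\sqrt{1-4\lambda_1}\,\big).
\ee
If $|\lambda^+|>1/4$, then $\overline{e^{\lambda\cdot\delta u(x)}}=\infty$ for every $x>0$.

\head{Theorem 2}{Large shocks and a sum rule} For every $D$, $\Pi(|S|>s)=e^{-s/4+o(s)}$ as $s\to\infty$. The potential correlator $\mathcal R(x)=\frac12\int_0^x(x-y)\,\overline{\delta v_1(y)^2}\,dy$ satisfies
\be\label{sumrule}
\mathcal R(x)=\frac{x^3}6+\Big(\frac{D+3}8-\frac{S_m}{2Dm}\Big)x^2+o(x^2),\qquad x\to\infty .
\ee

\head{Theorem 3}{Large dimension} As $D\to\infty$, the law of $2|S|/D$ under $\Pi$ converges weakly to
\be\label{law}
\tfrac38\,s^{-1/2}\,\one\{0<s<1\}\,ds+\tfrac14\,\delta_1(ds),
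\ee
and $S_m\sim\sqrt{D/(8\pi)}$.

\medskip
The proofs rest on two ideas. Large distance is a weak-noise limit, so the problem is to find the cheapest potential producing a given increment. The tree-level saddle point only makes two points {\em critical}; we show that it makes them {\em global minimizers} wherever this is needed (Steps 3--5). For the corrections we use a stationary potential that agrees exactly with $V$ in a large ball. For that potential, Gaussian integration by parts expresses both the kinetic energy and derivatives of the ground-state energy through $\Pi$ (Steps 6--10). Below, $C$ denotes absolute constants, and $C_D,c_D>0$ may depend on $D$.

\head{Step 1}{A tail bound, uniform in the dimension} Call a centered Gaussian potential $W$ admissible if its law modulo affine functions is translation invariant and
\be\label{adm}
\E\,[e\cdot(\nabla W(u)-\nabla W(u'))]^2\le2|u-u'|\qquad\text{for all unit vectors }e .
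\ee
The potential $V$ is admissible. Define
\[
N_s=\sup_{|u|\le s,\;U}\frac{|\nabla W(u+U)-\nabla W(u)|}{\max(s,|U|)} .
\]
Consider the process $e\cdot(\nabla W(u)-\nabla W(0))$ for $u\in B_s$. In its canonical metric, the index set is covered by $(C/\epsilon)^{3D}$ balls of radius $\epsilon\sqrt s$, for $\epsilon\le1$. Dudley's inequality \cite{AT} bounds its mean supremum by $C\sqrt{Ds}$. Summing over dyadic ranges of $|U|$ gives $\E N_s\le C\sqrt{D/s}$. The variances in $N_s$ are at most $2/s$, so Gaussian concentration gives
\be\label{N}
\E\,e^{\theta N_s}\le\exp\big(C\theta\sqrt{D/s}+\theta^2/s\big),\qquad\theta\ge0 .
\ee

Since $w=u(w)+\nabla W(u(w))$,
\be\label{mass}
|B_s|^{-1}\int dw\,\one\{u(w)\in B_s\}\le(1+N_s)^D .
\ee
Letting $s\to\infty$ shows that $\overline1\le1$. For $0<\kappa\le1$, let $\mathcal A$ be the event that
$|\nabla W(u(w)+U)-\nabla W(u(w))|\ge\kappa|U|$ for some $|U|\ge s$. Then
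\be\label{tail}
\overline{\one_{\mathcal A}}\le\exp\big(-\kappa^2s/4+C\sqrt{Ds}\,\big).
\ee
Indeed, put $\theta=\kappa s/2$. If $\theta<D$ the bound is trivial. Otherwise
$\overline{\one_{\mathcal A}}\le\E[e^{DN_s}\one\{N_s\ge\kappa\}]\le e^{-(\theta-D)\kappa}\,\E e^{\theta N_s}$, and (\ref{N}) applies.

The gradient increment between $u(0)$ and $u(xe_1)$ is $xe_1-\delta u(x)$. Taking $\kappa=1-x/s$ gives
\be\label{tailu}
\overline{\one\{|\delta u(x)|\ge s\}}\le\exp\Big(-\frac{(s-x)^2}{4s}+C\sqrt{Ds}\,\Big),\qquad s>x .
\ee

\head{Step 2}{A stationary potential that is locally exact} We use the turning-bands construction \cite{Matheron}. Let $M$ be the cubic B-spline, whose Fourier transform is $[\sin(q/2)/(q/2)]^4$. It equals $\frac23-s^2+\frac12|s|^3$ for $|s|\le1$, and $M''$ is $3$-Lipschitz. Let $W_\ell$ be the stationary isotropic potential with covariance
\[
R_\ell(u)=\frac1{3m}\int_1^2d\tau\,(\tau\ell)^3\,\avg M\Big(\frac{\omega\cdot u}{\tau\ell}\Big).
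\]
It is admissible, because $\avg(\omega\cdot e)^2|\omega\cdot u|\le m|u|$ by H\"older's inequality. Moreover
\be\label{local}
R_\ell(u)=R_\ell(0)-\tfrac12A|u|^2+\tfrac16|u|^3\quad\text{for }|u|\le\ell,\qquad A=\ell/(mD).
\ee
The spectral density of $V$ is proportional to $|q|^{-D-3}$. That of $W_\ell$ is obtained by multiplying it by
\be\label{spec}
\tfrac83\int_1^2\sin^4(\tau\ell|q|/2)\,d\tau\ \ge\ \beta_0^2\min(1,\ell^4|q|^4),
\ee
where $\beta_0\in(0,1)$ is an absolute constant.

By (\ref{local}), we can couple $V$ and $W_\ell$ so that they coincide on $B_{\ell/2}$ once the affine part of $W_\ell$ at the origin is removed. Take $s=\ell/4$ in (\ref{palm}), and suppose that $N_s<1/2$ for both potentials. Let $u(w)\in B_s$ for one of them, and let $|w'-w|\le s/2$. For either potential, a critical point $u(w)+U$ of (\ref{hopf}) at $w'$ satisfies $|U|\le s/2+N_s\max(s,|U|)$. Hence $|U|<s$, and the two potentials have the same minimizers at $w'$.

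On the complementary event we use (\ref{N}), (\ref{mass}) and the Cauchy--Schwarz inequality. For observables of the minimizers within distance $\ell/8$ of $w$, this gives
\be\label{transfer}
\big|\overline O^{\,V}-\overline O^{\,W_\ell}\big|\le C_De^{-c_D\ell}\Big(\overline{O^2}^{\,V}+\overline{O^2}^{\,W_\ell}\Big)^{1/2}.
\ee
By (\ref{tailu}), the last factor grows at most polynomially in $\ell$ for all observables used below. In particular $\overline1=1$, and the velocity has stationary increments under (\ref{palm}).

The periodic potentials of LRW satisfy (\ref{adm}) with another constant, independent of the period. Modulo affine functions they converge in law to $V$ in $C^1_{\rm loc}$. The same confinement of the minimizers, with (\ref{mass}) for uniform integrability, shows that the joint laws of their velocity increments converge to those given by (\ref{palm}).

\head{Step 3}{Large deviations} By scaling, $\delta u(x)/x$ has the law of $\delta u(1)$ for the potential $x^{-1/2}V$. Consider the separable Banach space of $C^1$ functions with $h(0)=0$, $\nabla h(0)=0$ and $\nabla h(u)=o(|u|)$, normed by $\sup|\nabla h(u)|/(1+|u|)$. It contains $V$ almost surely, by Step 1. In this space $x^{-1/2}V$ obeys the large-deviation principle with speed $x$ and good rate $\frac12\|h\|^2$, where $\|h\|$ is the Cameron--Martin norm \cite{DS}. Put $G_h(u)=\frac12|u|^2+h(u)$ and
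\be\label{I}
I(U)=\inf\Big\{\tfrac12\|h\|^2:\ 0\text{ minimizes }G_h,\ \ U\text{ minimizes }G_h(u)-u_1\Big\}.
\ee
We claim that $\delta u(x)/x$ obeys the large-deviation principle with rate $I$.

For the upper bound, let $F$ be closed. Consider the set of $h$ that have, for some $w$, a minimizer $|u|\le1$ at $w$ and a minimizer $u'$ at $w+e_1$ with $u'-u\in F$. This set is closed, since $w,u,u'$ stay bounded along a convergent sequence of potentials. Recentering preserves $\|h\|$, so the infimum of $\frac12\|h\|^2$ on this set is $\inf_FI$. The weight (\ref{mass}) with $s=1$ has all moments bounded as $x\to\infty$, and H\"older's inequality removes it. The same closedness argument and the compactness of Cameron--Martin balls show that $I$ has compact level sets.

For the lower bound, take $h$ as in (\ref{I}). Add $\epsilon\psi$, where $\psi\ge0$ is a Schwartz function vanishing exactly at $0$ and $U$. This changes the cost by $O(\epsilon)$ and makes both minimizers unique. For all nearby potentials, and all $w$ in a small fixed ball, $u(w)$ is then close to $0$ and $u(w+e_1)$ is close to $U$. Formula (\ref{palm}) gives the lower bound.

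Since $\delta u_1\ge0$, we have $\lambda\cdot\delta u\le|\lambda^+||\delta u|$. Thus (\ref{tailu}) supplies the moment condition in Varadhan's lemma \cite{DS}, and
\be\label{var}
Z(\lambda)=\sup_U\,[\lambda\cdot U-I(U)]<\infty\qquad\text{for }|\lambda^+|<1/4 .
\ee

\head{Step 4}{The optimal potential} Write $U=r\omega$ and $c=\omega_1$. Any $h$ in (\ref{I}) satisfies $\nabla h(U)-\nabla h(0)=e_1-U$. Keeping only this linear constraint gives
\be\label{I0}
I(U)\ge I_0(U)=\tfrac12(e_1-U)^T\Sigma(U)^{-1}(e_1-U)=\frac r4-\frac c2+\frac{2-c^2}{4r}.
\ee
Up to an affine function, the relaxed problem is solved by
\be\label{h}
h(u)=\tfrac12\big[\,|u|\,g\cdot u-|u-U|\,g\cdot(u-U)\big],\qquad g=\Sigma(U)^{-1}(e_1-U).
\ee

To see when this $h$ is allowed in (\ref{I}), use elliptic coordinates:
\[
|u|+|u-U|=r\xi,\qquad|u|-|u-U|=r\eta,\qquad\xi\ge1\ge|\eta| .
\]
Let $a=1+2g\cdot\omega$, and let $g'$ be the part of $g$ orthogonal to $\omega$. After the affine part at the origin is removed,
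\[
h=\tfrac18(a-1)r^2\xi(1+\eta)^2+\tfrac12r(1+\eta)\,g'\cdot u .
\]
We have $|u|=r(\xi+\eta)/2$, and the distance from $u$ to the line $\mathbb R\omega$ is $\frac r2\sqrt{(\xi^2-1)(1-\eta^2)}$. Therefore
\be\label{G}
\frac{8G_h}{r^2}\ge(\xi-1)(\xi-\eta^2)+a\xi(1+\eta)^2-2|g'|(1+\eta)\sqrt{(\xi^2-1)(1-\eta^2)},
\ee
with equality if $g'=0$. For $a\ge0$, the product of the first two terms is at least $\frac a2(1+\eta)^2(\xi^2-1)(1-\eta^2)$. By the arithmetic--geometric mean inequality, $G_h\ge0$ whenever $a\ge2|g'|^2$.

Modulo affine functions, $G_h$ is invariant under $u\mapsto U-u$. So it then also lies above its tangent plane at $U$, whose slope is $e_1$. For the vector $g$ in (\ref{h}), $a=c/r$ and $|g'|^2=(1-c^2)/r^2$. We have proved that
\be\label{region}
I(U)=I_0(U)\qquad\text{if }rc\ge2(1-c^2).
\ee

Now let $|\lambda|<1/4$. Maximizing $\lambda\cdot U-I_0(U)$ over $r$ gives the right side of (\ref{Z}). It remains to show that a maximizer lies in the region (\ref{region}).

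The maximum is at least $\lambda_1$, the value at $U=e_1$. Since $1-4\lambda\cdot\omega>\frac12|\omega-4\lambda|^2$, the square root in (\ref{Z}) exceeds $\frac12|c-4\lambda_1|$. The value in direction $\omega$ is thus less than $\lambda_1+c/4$. Hence $c>0$ at a maximizer. There we also have $\lambda=\nabla I_0$, so
\[
1>16|\nabla I_0|^2=\Big(1-\frac{2-c^2}{r^2}\Big)^2+\frac{4(1-c^2)}{r^2}\Big(1+\frac cr\Big)^2\ge1+\frac{2c}{r^3}\big[4(1-c^2)-rc\big].
\]
This forces $rc>4(1-c^2)$. Equations (\ref{var})--(\ref{I0}) and (\ref{region}) now prove (\ref{Z}).

\head{Step 5}{The longitudinal component} Let $y=U_1=rc$. Put $I_1(y)=(1-y)^2/4y$ for $y>0$, and $I_1(y)=\infty$ otherwise. By (\ref{region}), $I(ye_1)=I_1(y)$ for $y>0$. Since (\ref{Z1}) is the Legendre transform of $I_1$, it suffices to prove $I(U)\ge I_1(y)$ for all $U$. For $y>0$,
\[
I_0(U)-I_1(y)=\frac{1-c}4\Big[r+2+\frac{c^2+c-1}y\Big].
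\]
This is nonnegative if $y\ge1/2$ or $c\ge5/8$.

In the remaining cases we use global minimality. For $L>0$ define the sum of two Taylor remainders
\[
\mathcal Lf=[f(Le_1)-f(0)-L\partial_1f(0)]+[f(U-Le_1)-f(U)+L\partial_1f(U)] .
\]
For $h$ as in (\ref{I}), we have $G_h(U-Le_1)\ge G_h(0)$ and $G_h(Le_1)-L\ge G_h(U)-y$. Also $\partial_1G_h(0)=0$ and $\partial_1G_h(U)=1$. Hence
\[
\mathcal Lh\ge2L-y-L^2,\qquad\text{while}\qquad(\mathcal Lh)^2\le\|h\|^2\,{\rm Var}\,\mathcal LV .
\]
Each remainder of $V$ has variance $2L^3/3$. If $y\le0$, letting $L\to0$ shows that $I(U)=\infty$.

Finally let $0<y<1/2$ and $c<5/8$, so that $|U_\perp|>9y/8$. Each remainder integrates $\partial_1^2V$ against a nonnegative weight of mass $L^2/2$. Between the two lines, $\partial_1^2V$ has covariance
\[
\partial_1^4\frac{|u|^3}6=\frac{3|U_\perp|^4}{2|u|^5}\le\frac3{2|U_\perp|}.
\]
With $L=y$ we get ${\rm Var}\,\mathcal LV\le\frac43y^3+3y^4/(4|U_\perp|)\le2y^3$ and $\mathcal Lh\ge y(1-y)$. Thus $\frac12\|h\|^2\ge I_1(y)$, which proves (\ref{Z1}).

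\head{Step 6}{Identities at positive temperature} Let $W$ be admissible, stationary and isotropic, with covariance $R$. Write $R(u)=R(0)-\frac12A|u|^2+K(u)$, where $A=-\partial_1^2R(0)$. By (\ref{adm}), $0\le K\le|u|^3/6$ and $0\le u\cdot\nabla K\le|u|^3/2$.

Let $\langle\cdot\rangle$ be the Gibbs average for the energy in (\ref{hopf}) at temperature $T\le1$, with partition function $\mathcal Z$. It is taken at $w=0$ unless indicated. Let $S=u-u'$ be the difference of two independent samples, and define the isotropic measure
\[
\int\varphi\,d\mu_T=\frac1{2DT}\,\E\langle|S|^2\varphi(S)\rangle .
\]
We have $\nabla_w\cdot\langle u\rangle_w=\langle|S|^2\rangle_w/2T$ and $\E\langle u\rangle_w=w$. So $\mu_T$ is a probability measure; this is the statistical tilt symmetry \cite{SVBO}.

Integration by parts in $u$ gives $\langle u\cdot(u+\nabla W)\rangle=TD$. Gaussian integration by parts gives $\E\langle u\cdot\nabla W\rangle=\E\langle S\cdot\nabla R(S)\rangle/2T$. Hence
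\be\label{energy}
\frac1D\,\E\langle|u|^2\rangle=T+A-\int\frac{S\cdot\nabla K(S)}{|S|^2}\,d\mu_T .
\ee
Set $\mathcal E_T(W)=AD/2-T\,\E\ln\mathcal Z$. Along a linear interpolation of covariances, the derivative of $T\,\E\ln\mathcal Z$ is $\E\langle\dot R(0)-\dot R(S)\rangle/2T$. Therefore
\be\label{interp}
\dot{\mathcal E}_T=D\int\frac{\dot K(S)}{|S|^2}\,d\mu_T .
\ee

We also need the uniform bound
\be\label{moment}
\int|S|^2\,d\mu_T\le CD^2 .
\ee
To prove it, write $u=u(0)+U$. Let $\Delta$ be the least $s\ge4D$ such that $|\nabla W(u)-\nabla W(u(0))|\le|U|/4$ for all $|U|\ge s$. By (\ref{tail}), $\E\Delta^3\le CD^3$. For $|w|\le D$ and $|U|\ge\Delta$, the scalar product of $U$ with the gradient of the energy is at least $|U|^2/2$. Integrating by parts against the vector field $(|U|^2-\Delta^2)_+U$ gives
\[
X:=\langle(|U|^2-\Delta^2)_+|U|^2\rangle_w\le2T(D+2)\langle|U|^2\rangle_w\le2T(D+2)(\Delta^2+X/\Delta^2).
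\]
Thus $X\le3T\Delta^3$ and $\langle|U|^2\rangle_w\le2\Delta^2$. If $|S|>4\Delta$, one of the two samples has $|U|\ge|S|/2>2\Delta$. Splitting at $|S|=4\Delta$ therefore gives
\[
T^{-1}\langle|S|^4\rangle_w\le32\Delta^2\,\nabla_w\cdot\langle U\rangle_w+C\Delta^3 .
\]
Average over $|w|\le D$. This ball has surface-to-volume ratio one, so the mean divergence is at most $\sqrt2\,\Delta$. Stationarity then gives (\ref{moment}). Doubling the right side of (\ref{adm}) changes only the constants in this argument.

\head{Step 7}{From nearly degenerate minima to shocks} The relation between these two objects was found by Le Doussal \cite{LD}; see also \cite{LMW}. We prove the form that we need. For $W=W_\ell$, the measures $\mu_T$ converge as $T\to0$ to an isotropic probability measure $\mu$ with no atom at $0$, and
\be\label{droplet}
\Pi(dS)=2D\,(\omega_1)_+^2\,\mu(dS),\qquad\omega=S/|S| .
\ee

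We first show that almost surely every shock on the axis has exactly two minimizers. Otherwise there are three disjoint closed rational balls on which the restricted minima of the energy coincide at some $xe_1$, and the first two have disjoint projections on the axis. The difference of the first two minima is strictly monotone in $x$, so it determines $x$. Add to $W$ a multiple of a smooth compactly supported function equal to $1$ on the third ball and to $0$ on the other two. The coincidence holds for at most one multiple. By (\ref{spec}) this function is in the Cameron--Martin space, so the coincidence has probability zero.

The family $\mu_T$ is tight by (\ref{moment}). Let $\mu$ be a limit point. By (\ref{spec}), for each $k\ge1$ the field $W_\ell$ contains an independent summand $k^{-3/2}Y(ku)$. Here $Y$ is a fixed stationary field whose spectral density is a small constant on the unit ball. With $R_Y$ its covariance, Gaussian integration by parts gives
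\[
-k^{-3/2}\,\E\langle Y(ku)\rangle=2Dk^{-3}\int\frac{R_Y(0)-R_Y(kS)}{|S|^2}\,d\mu_T .
\]
The limit of the right side is at least a constant times $\mu(\{0\})/k$. The left side is $O(k^{-5/4})$ uniformly in $T$, because $\sup|Y(u)|/(1+|u|)^{1/4}$ has all moments and $\E\langle|u|^2\rangle$ is bounded. Hence $\mu(\{0\})=0$.

Now let $\varphi$ be even and continuous, with compact support in $\{|S_1|\ge\epsilon\}$. By stationarity,
\be\label{line}
D\int\omega_1^2\,\varphi\,d\mu_T=\E\,\frac1{2T}\int_0^1\langle S_1^2\varphi(S)\rangle_{xe_1}\,dx .
\ee
Away from the finitely many shocks with $S_{\alpha,1}\ge\epsilon/2$, the integrand is exponentially small in $1/T$. Close to such a shock, and up to exponentially small errors, the Gibbs measure lives on two balls of radius $\delta$ around the minimizers. Call their weights $1-p$ and $p$. Then
\[
T\,\frac{dp}{dx}=p(1-p)\,[S_{\alpha,1}+O(\delta)],\qquad
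\langle S_1^2\varphi\rangle=2p(1-p)\,[S_{\alpha,1}^2\varphi(S_\alpha)+o_\delta(1)] .
\]
As $T\to0$, the weight $p$ passes from $0$ to $1$ across the shock. Letting $\delta\to0$ afterwards, the shock contributes $S_{\alpha,1}\varphi(S_\alpha)$.

The random variable in (\ref{line}) is at most $\|\varphi\|_\infty(\langle u_1\rangle_{e_1}-\langle u_1\rangle_0)$ in absolute value, and this is bounded in $L^2$. So (\ref{line}) tends to $\int\varphi\,d\Pi$. This proves (\ref{droplet}), and isotropy then determines $\mu$.

By (\ref{transfer}), the law $\Pi$ for $W_\ell$ converges to that for $V$ in total variation, together with $S_m$. For all these potentials, then, $\Pi$ is a probability measure under which the size and the direction of $S$ are independent. The direction has density $2D(\omega_1)_+^2$, and
\be\label{Sm}
S_m=\frac{Dm}2\int|S|\,d\Pi,\qquad\int|S|^2\,d\Pi\le CD^2 .
\ee

\head{Step 8}{Large shocks} Independence of size and direction gives, for fixed $\delta>0$ and a constant $C_{D,\delta}$,
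\[
\Pi(|S|>s)\le C_{D,\delta}\,\Pi\big(S_1>(1-\delta)s\big)\le C_{D,\delta}\,\overline{\delta u_1(1)\,\one\{\delta u_1(1)>(1-\delta)s\}} .
\]
With (\ref{tailu}), this proves the upper bound on the tail in Theorem 2.

For the lower bound, fix a unit vector $\omega$ with $\omega_1>0$. In the formula for $h$ in (\ref{h}) take $U=\omega$ and $g=-\omega/2$. Then $\frac12\|h\|^2=1/4$ and $a=0$, $g'=0$. By (\ref{G}), $G_h$ is nonnegative and vanishes at $0$ and $\omega$. After adding $\epsilon\psi$ as in Step 3, these are its only minimizers.

Fix $0<\delta<\omega_1/2$. For small $w$ and nearby potentials, all minimizers lie within $\delta$ of $0$ or of $\omega$. For a fixed small $b>0$, they are near $0$ when $w$ is close to $-be_1$, and near $\omega$ when $w$ is close to $be_1$. Since $u_1$ is monotone, each line parallel and close to the axis switches exactly once between the two wells.

Now fix $x$ and measure lengths in units of $s$, so that the potential is $s^{-1/2}V$. It lies in the above neighborhood with probability at least $e^{-s(1/4+O(\epsilon)+o(1))}$. The points $w$ less than $x/s$ before the switch have volume at least of order $x/s$. By (\ref{palm}), with probability at least $e^{-s(1/4+O(\epsilon)+o(1))}$, both $\delta u(x)$ and a shock in $(0,x)$ lie within $2\delta s$ of $s\omega$. Letting $\epsilon,\delta\to0$ gives the lower bound on the tail.

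If $|\lambda^+|>1/4$, we can choose $\omega$ with $\omega_1>0$ and $\lambda\cdot\omega>1/4$. The same estimate then gives $\overline{e^{\lambda\cdot\delta u(x)}}=\infty$. This completes the proof of Theorem 1.

\head{Step 9}{The sum rule} Work with $W=W_\ell$ at fixed $D$, and drop the index on $R$. Let $T\to0$ in (\ref{energy}); the left side converges by the bound $\langle|U|^2\rangle\le2\Delta^2$ of Step 6. We have $S\cdot\nabla K=|S|^3/2$ for $|S|\le\ell$, and larger $S$ contribute $O(1/\ell)$ by (\ref{moment}). With (\ref{Sm}),
\be\label{v2}
\E\,v_1^2=A-\frac{S_m}{Dm}+o(1),\qquad\ell\to\infty .
\ee

Next we expand $\hat R(w)={\rm Cov}(\hat W(w),\hat W(0))$. Let $W^\tau=\tau W+\sqrt{1-\tau^2}\,W'$, where $W'$ is an independent copy of $W$. The minimum $\hat W(w)$ is a Lipschitz function of the disorder, with Cameron--Martin gradient $R(\cdot-u(w))$. The Gaussian covariance formula \cite{Chatterjee} therefore gives
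\[
\hat R(w)=\int_0^1d\tau\;\E\,R(w+\zeta),\qquad\zeta=v^\tau(0)-v(w).
\]
By isotropy $\E\zeta=0$.

We may realize $W_\ell(u)$ as $\ell^{3/2}W_1(u/\ell)$. Then $z=v(0)/\sqrt\ell$ solves $z=\nabla W_1(-z/\sqrt\ell)$. Since $\sup|\nabla W_1(u)|/(1+|u|)^{1/2}$ has all moments, $z\to\nabla W_1(0)$ in every $L^p$. By stationarity, uniformly in $w$ and $\tau$,
\[
\E\,\zeta_i\zeta_j=2A\delta_{ij}+2\tau R_{ij}(w)+o(\ell),\qquad\E|\zeta|^3=O(\ell^{3/2}).
\]
Here indices on $R$ and $K$ denote derivatives. The functions $R_{ij}$ are $O(\ell)$ and Lipschitz uniformly in $\ell$. Taylor's formula, with $K_{ij}=R_{ij}+A\delta_{ij}$, yields
\be\label{oneloop}
\hat R(w)=R(w)+\tfrac12\sum_{ij}K_{ij}(w)^2-\tfrac12DA^2+o(\ell^2).
\ee
This is the one-loop formula of the functional renormalization group \cite{BF}, with a controlled remainder.

Take $w=xe_1$ with $x=\ell/8$. The matrix $K_{ij}$ has one eigenvalue $x$ and $D-1$ eigenvalues $x/2$. Hence
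\[
\hat R(xe_1)-\hat R(0)=-\frac A2x^2+\frac{x^3}6+\frac{D+3}8x^2+o(x^2).
\]
On the other hand, $\hat W(xe_1)-\hat W(0)=\int_0^xv_1$. Taking its variance gives
\[
\mathcal R(x)=\hat R(xe_1)-\hat R(0)+\tfrac12x^2\,\E v_1^2 .
\]
On inserting (\ref{v2}), the terms in $A$ cancel. Finally (\ref{transfer}) replaces $W_\ell$ by $V$. This proves (\ref{sumrule}) and completes Theorem 2.

\head{Step 10}{Large dimension} We use the ground-state formula for spherical spin glasses \cite{CS,JT}. Let $\xi$ be an entire function with nonnegative Taylor coefficients. Let $X$ be a centered Gaussian field on the unit sphere of $\mathbb R^D$, with covariance $\xi(\omega\cdot\omega')/D$. Then, in probability and in mean,
\be\label{CS}
\lim_{D\to\infty}\max X=\frac12\min_\phi\Big[\xi'(0)\phi(0)+\int_0^1\big(\xi''\phi+1/\phi\big)\,dq\Big].
\ee
The minimum is over continuous, nonnegative, nonincreasing, concave $\phi$. (The constant term of $\xi$ is negligible. After a rotation, the linear term is an external field of squared strength $\xi'(0)$.) The reduction of isotropic potentials to spherical models was used in \cite{Klimovsky}.

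Let $\nu_0(dk)=dk/(2\sqrt{\pi k})$, and let $\nu\le2\nu_0$ have compact support in $(0,\infty)$. Let $W_\nu$ be the potential with covariance $D^3\int e^{-kz}\nu(dk)/4k^2$, where $z=|u|^2/D^2$. For this potential
\[
K=D^3b_\nu(z),\qquad b_\nu(z)=\int\frac{e^{-kz}-1+kz}{4k^2}\,\nu(dk),\qquad
\sigma^2(z):=4b_\nu''(z),\qquad\frac{AD}2=\frac{D^2}4\int_0^\infty\sigma^2 .
\]
The full measure $\nu_0$ gives $b_{\nu_0}=z^{3/2}/6$, that is, the potential $V$. So $W_\nu$ satisfies (\ref{adm}) with the right side doubled.

Apply (\ref{CS}) to $X(y)=-W_\nu(Dy)/D^2$ on the sphere $|y|^2=\Lambda/2$, with $z=\Lambda(1-q)$ and $\phi(q)=2\psi(z)/\Lambda$. By (\ref{N}) at the scales $s=2^jD$, the moments of $\sup|\nabla X(y)|/(1+|y|)^{3/4}$ are bounded uniformly in $D$. So the optimal radius is tight and the maximum is equicontinuous in the radius. We may therefore optimize over $\Lambda$ after taking the limit. With $\mathcal E_0=\lim_{T\to0}\mathcal E_T$, this gives
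\be\label{e}
e(\nu):=\lim_{D\to\infty}\frac{\mathcal E_0(W_\nu)}{D^2}=\frac14\inf_\Lambda\sup_\psi\Big[\int_0^\infty\sigma^2(1-\psi)\,dz-\int_0^\Lambda\Big(\frac1\psi-1\Big)dz\Big].
\ee
Here $\psi\ge0$ is nondecreasing, concave, and constant beyond $\Lambda$.

Let $\psi_0(z)=\min\{1,(4z)^{1/4}\}$. Choosing $\psi(z)=\psi_0(\min(z,\Lambda))$ shows that
\be\label{lower}
e(\nu)\ge\frac14\int_0^\infty\Big[\sigma^2(1-\psi_0)-\Big(\frac1{\psi_0}-1\Big)\Big]dz .
\ee
For $\nu_0$ we have $\sigma^2=1/(2\sqrt z)$, and the right side equals $\frac14\int(\sigma-1)_+^2=1/48$.

Conversely, let $\nu_n$ be the restriction of $\nu_0$ to $[1/n,n]$, with $n$ large. Define $z_0$ by $\sigma(z_0)=1$, and take $\Lambda=z_0+\int_{z_0}^\infty\sigma^2$. On $[0,z_0]$ the total integrand in (\ref{e}) is at most $(\sigma-1)^2$. The rest contributes at most
\[
\int_{z_0}^\infty\big(\sigma^2-\one\{z<\Lambda\}\big)(1-\psi)\,dz\le0 .
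\]
The last inequality holds because the first factor changes sign from negative to positive and has integral zero, while $1-\psi$ is nonincreasing. Hence
\be\label{upper}
e(\nu_n)\le\tfrac14\int(\sigma-1)_+^2\,dz\le\tfrac1{48}.
\ee

We extract the shock law by perturbing the potential. Fix a compact interval $J\subset(0,\infty)$. Let $\nu_J$ be the restriction of $\nu_0$ to $J$, with associated $W_J$ and $b_J$. The spectral density of $W_J$ is bounded, and is dominated by that of $V$. By (\ref{spec}), for large $\ell$ we can write $W_\ell=W'+\beta_0W_J$ with independent summands. For $\beta$ near $\beta_0$, put
\[
E(\beta)=D^{-2}\,\mathcal E_T(W'+\beta W_J).
\]
The term $-T\,\E\ln\mathcal Z$ is concave in $\beta$, and $AD/2$ is quadratic. With (\ref{interp}),
\be\label{concave}
E(\beta)-E(\beta_0)\le2\beta_0(\beta-\beta_0)\int\frac{b_J(z)}z\,d\mu_T+(\beta-\beta_0)^2\int_0^\infty b_J''\,dz ,
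\ee
where $z=|S|^2/D^2$ in the first integral and $\mu_T$ refers to $W_\ell$.

Compare $W'+\beta W_J$ with $W_\nu$, where $\nu=\nu_n+(\beta^2-\beta_0^2)\nu_J$ and $J\subset[1/n,n]$. Their functions $K$ differ by at most
\[
\frac{|S|^4}{6\ell}+Cn^{-1/2}D|S|^2(1+z).
\]
This follows from (\ref{local}), and from bounding $e^{-kz}-1+kz$ by $k^2z^2/2$ for $k<1/n$ and by $kz$ for $k>n$. Equations (\ref{interp}) and (\ref{moment}) give
\[
|E(\beta)-D^{-2}\mathcal E_T(W_\nu)|\le C\,(D/\ell+n^{-1/2}).
\]

Let $T\to0$, $\ell\to\infty$, $D\to\infty$ and $n\to\infty$, in this order. By (\ref{lower}) and (\ref{upper}), the lower limit of the left side of (\ref{concave}) is at least $(\beta^2-\beta_0^2)\int b_J''(1-\psi_0)$. By Step 7, the first two limits turn $\mu_T$ into $\Pi$ for radial test functions. Letting $\beta\to\beta_0$ from either side, we obtain
\[
\lim_{D\to\infty}\int\frac{b_J(z)}z\,d\Pi=\int_0^\infty b_J''(1-\psi_0)\,dz=\int\frac{b_J(z)}z\,\big(-z\,d\psi_0'(z)\big).
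\]

The laws of $z$ are tight by (\ref{Sm}). For any limit point, shrinking $J$ to a point $k$ and differentiating in $k$ identifies its Laplace transform. The limit is thus $-z\,d\psi_0'(z)$. This measure has density $\frac34(4z)^{-3/4}$ on $(0,\frac14)$ and an atom of mass $\frac14$ at $z=\frac14$. In the variable $s=2\sqrt z$ it is (\ref{law}).

The law (\ref{law}) has mean $1/2$. By the second moment bound in (\ref{Sm}), $\int|S|\,d\Pi\sim D/4$. Since $m\sim\sqrt{8/\pi}\,D^{-3/2}$, we get $S_m\sim D^2m/8\sim\sqrt{D/(8\pi)}$. This proves Theorem 3.

\medskip
We now compare with earlier predictions. {\em First}, (\ref{Z1}) is the longitudinal function of LRW, and (\ref{Z}) contains their transverse one. For $\lambda_1=0$, put $\omega_1=\cos\theta$ and $Q=\frac12\sqrt{5-\cos4\theta}$. The equation $\lambda=\nabla I_0$ gives $r=(\sin^2\theta+Q)/\cos\theta$ and
\[
|\lambda|=\frac{(Q+1)\sin\theta}{2(\sin^2\theta+Q)^2},\qquad Z=\frac{\cos\theta}2\,\frac{Q-1}{\sin^2\theta+Q}.
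\]
These are their parametric equations. LRW follow this curve up to $|\lambda|=0.2698\ldots$. By Theorem 1, the true average is infinite as soon as $|\lambda|>1/4$.

{\em Second}, the correction in (\ref{sumrule}) vanishes exactly when $S_m=\gamma_D:=D(D+3)m/4$. We have $\gamma_1=1$, in agreement with Bertoin's solution \cite{Bertoin}. But $\gamma_2=10/(3\pi)>1$ and $\gamma_{D+2}/\gamma_D=(D+2)(D+5)/(D+3)^2>1$, so $\gamma_D>1$ for all $D\ge2$.

It follows that for $D\ge2$ even the longitudinal structure function is not linear in $x$. If it were, (\ref{sumrule}) would force $\overline{\delta v_1(x)^2}=2x$ and $S_m=\gamma_D$. The inequality $\overline{\delta u_1(x)^2}\ge2S_mx$ would then give $S_m\le1$ as $x\to0$, a contradiction. Thus the limit $x\to\infty$ cannot be removed from Theorem 1. In $D=2$ the value $\gamma_2\approx1.06$ is close to the conjectured $S_m=1$, which is consistent with the good numerical agreement in \cite{LRW}.

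{\em Third}, (\ref{law}) and the angular law of Step 7 give a limiting density of longitudinal sizes $s=S_1\sqrt{8/D}$ proportional to
\[
s\,e^{-s^2/4}+\tau\,(2/s)^\tau\,\Gamma\Big(\frac{1+\tau}2,\frac{s^2}4\Big),\qquad\tau=\frac32 .
\]
Le Doussal, M\"uller and Wiese \cite{LMW} obtained this expression by replicas for $0<\tau<1$, with initial velocity correlations that decay with distance. Theorem 3 proves its continuation to the Brownian case. It replaces the $D$-independent law $s^{-3/2}e^{-s/4}$ conjectured in \cite{LRW}.

In summary, the tree-level generating function is the exact large-distance law on the ball $|\lambda|<1/4$, in every dimension. The first correction to the correlator is fixed by the single number $S_m$, which we have computed as $D\to\infty$. We have not determined $S_m$ at finite $D\ge2$, or the behavior on the boundary $|\lambda^+|=1/4$. For $\lambda_1<0$, off the axis and outside the ball, we have only the variational formula (\ref{var}). The extension to elastic manifolds of positive internal dimension also remains open.

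\end{document}
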